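# Exact results for the random isotropic phase of self-avoiding lattice surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed self-avoiding surfaces on the cubic lattice, weighted by their area, their mean curvature and an energy at the curved vertices. We solve the model exactly at one point with full cubic and inside-outside symmetry. There the free energy is known in closed form and the spin correlation is $(\sqrt2-1)^{|x_1|+|x_2|+|x_3|}$. We then prove that this point lies in an open random isotropic phase, with a unique equilibrium state, exponential clustering and surfaces that cross large boxes. For every curvature coupling in an interval, raising the cost of area produces a transition to a phase with broken symmetry. The vertex energies are nonzero in the region that we control.

## § 1. Introduction.

In a mixture of oil, water and surfactant, the surfactant forms closed films that cannot cross. When the films are costly, one fluid forms droplets in the other. When they are cheap, one expects a random isotropic, or sponge, phase [2]. In this phase the films extend through the sample and their two sides are statistically equivalent.

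On the cubic lattice the films are the dual plaquettes separating opposite Ising spins. A face of the spin lattice is of one of four kinds:

- *empty*, if its spins are equal;
- *flat*, if two adjacent spins differ from the other two;
- *bent*, if one spin differs from the other three;
- a *checkerboard*, where four plaquettes meet along a line.

A configuration without checkerboards is called *legal*. Its surfaces are self-avoiding in the sense of [1]. A legal cube, which is dual to a vertex of the surface, has one of the eight types in Table 1. Five types, labelled $t=1,\dots,5$, carry Gaussian curvature. We give a configuration the weight $e^H$, with

$$H=-\beta_S\,\mathcal S-\beta_C\,\mathcal C-\beta_L\,\mathcal L-\sum_{t=1}^5\beta_t\,\mathcal N_t. \tag{1}$$

Here $\mathcal S$ is the area, and $\mathcal C,\mathcal L,\mathcal N_t$ count bent faces, checkerboards and cubes of type $t$. Self-avoidance is the limit $\beta_L=\infty$.

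For $\beta_t=0$ this is the model of [1,3,4], up to a redefinition of $\beta_L$. For all $\beta_t$ it lies in the space of thirteen even cube couplings on which Cirillo and Gonnella [1] ran Kadanoff's approximate renormalization group. Their central result is the transition of self-avoiding surfaces between the random isotropic phase and the broken phase, at several curvatures. At $\beta_C=0$ they find $\beta_S=0.472$, against $0.353$ from the simulations that they quote.

To our knowledge the random isotropic phase has not been proved to exist for any cubic-symmetric weights obeying this constraint. On the bcc lattice self-avoidance is automatic [5], and a high-temperature expansion is available. On the cubic lattice it is an infinite coupling, and there is no small parameter.

We find an exactly solvable point of (1) with $\beta_L=\infty$. We prove that the phase occupies an open region around it, and we deduce the transition.

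The solution is a disorder solution in the sense of [6], for which Kikuchi's cube factorization [7] is exact. Its plane sections belong to the family of Pickard fields [8], which are lattice analogues of the Arak–Surgailis fields [9]. Schreiber [10] constructed a related continuum field in three dimensions. To pass from the point to its neighbourhood we use the purity bootstrap, introduced in OpenAI's proof of the Haldane gap and extended to higher dimensions by Grover [11]. That method needs an estimate on a finite torus, which we prove analytically.

The factorization is set up in §2. The theorems are in §3, and their scope is discussed in §4.

## § 2. The cube factorization.

Throughout, $c=\sqrt2-1$. Thus $1+c=\sqrt2$, $1-c=\sqrt2c$ and $1-c^2=2c$. The positive constants $C,\kappa$ may change from line to line, and do not depend on sizes or boundary spins. We often use the fact that *a face with two adjacent equal spins is legal*.

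*Weights of the cells.* Put $P=\frac12$ for a site and $P=(1+c\sigma\sigma')/4$ for an edge. For faces and cubes put

$$P(\text{empty})=\frac c2,\quad P(\text{flat})=\frac{\sqrt2c^2}4,\quad P(\text{bent})=\frac{c^2}4,\quad P(\text{cube})=\frac{c^3q}{2\sqrt2}, \tag{2}$$

with $q$ from Table 1. Illegal cells have $P=0$.

Let $K(X|\cdot)$ be the conditional law of a spin $X$ given the rest of a cell. For an edge $(u,v)$ of a cell whose other spins are fixed, define the influence

$$\delta=K(v=+|u=+)-K(v=+|u=-).$$

We set $\delta=0$ if only one value of $u$ is allowed.

**Lemma 1.**

(a) If $X$ and $O$ are opposite vertices, then

$$\sum_XP(\text{face})=\frac{\prod_{\text{edges}\ni O}P}{P(O)},\qquad \sum_XP(\text{cube})=P(O)\,\frac{\prod_{\text{faces}\ni O}P}{\prod_{\text{edges}\ni O}P}. \tag{3}$$

(b) In an edge or a face, $\delta=c$. In a cube, $\delta\ge0$. Moreover $\delta\le1/\sqrt2$, unless each of the two edges parallel and adjacent to $(u,v)$ joins opposite spins.

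(c) Given the six other spins of a cube, $u$ has the law $K$ of the face that contains $u$ and not $v$.

*Proof.* For a face in which $A,B$ are the neighbours of $O$, (2) gives $P=P(OA)P(OB)K/P(O)$, where

$$K=\tfrac12\left[1+X(cA+cB-c^2O)\right].$$

This proves the statements about faces.

In a cube take $O=+$. Let $A_i$ be the neighbours of $O$, and let $B_i$ be opposite to $A_i$. The right side of (3) is the law in which the $A_i$ are independent given $O$, and each $B_k$ is then drawn from $K(B_k|O,A_i,A_j)$. This description gives (c) once (3) is proved. If $r$ of the $A_i$ are negative, (3) reads

$$q(X=+)+q(X=-)=\bar q,\qquad \bar q=\tfrac12c^{r-3}\prod_kK(B_k|O,A_i,A_j).$$

Both sides vanish if a face at $O$ is illegal. The other cases, up to permutations, are the fourteen in Table 2, and each agrees with Table 1.

The last column of Table 2 gives (b). It never decreases when a $B_i$ turns negative. Its only increase larger than $1/\sqrt2$ is from row 8 to row 9, where both adjacent edges join opposite spins. ∎

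*The measure $\mu$.* In a box $\Lambda$, generate the spins in any order compatible with the coordinatewise order. Draw the spin at $s$ from the kernel $K$ of the cell $\{s'\in\Lambda:\ s-(1,1,1)\le s'\le s\}$. By (3), the resulting law on legal configurations is

$$\mu_\Lambda=\frac{\prod P(\text{cubes})\ \prod P(\text{inner edges})}{\prod P(\text{inner faces})\ \prod P(\text{inner sites})}, \tag{4}$$

with the analogous formulas for rectangles and segments.

This expression is invariant under reflections, so the construction may start from any corner. Summing out the last layer shows that the $\mu_\Lambda$ are consistent. They define a measure $\mu$ on $\mathbb Z^3$ that is invariant under all lattice symmetries and under spin reversal.

We need two consequences. The first is *locality*: given all the layers below it, a rectangle in a layer depends only on the rectangle directly beneath it. To see this, generate the top layer last and stop at the far corner of the rectangle. Then reflect, and discard the unwanted rows and columns.

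For the second, fix three rows of a $2\times2$ tube, or one row of a strip. The remaining row is a Markov chain with matrices $m_x(u,v)=K(v|u,\dots)$. If $u$ is excluded at $x$, fill its row of $m_x$ with a copy of the other row. Let $k_x$ be the kernel $K$ of the cross-section at $x$. By Lemma 1, $k_xm_x=k_{x+1}$, and hence

$$(m_x\cdots m_{x'-1})(u,v)=k_{x'}(v)+uv\,k_x(-u)\prod\delta. \tag{5}$$

The identity also holds around a ring, where the trace is $1+\prod\delta$.

*Contraction.* The next lemma is a sequential form of Witsenhausen's tensorization of maximal correlation [12].

**Lemma 2.** Let $(\xi_s,\xi'_s)$ be a finite sequence of pairs of spins. Suppose that, given the earlier pairs, the law of $\xi_s$ depends only on $\xi_{<s}$, and that of $\xi'_s$ only on $\xi'_{<s}$. Let $\delta_s$ be the influence of $\xi_s$ on $\xi_s'$ given the earlier pairs, and let $\delta_s'$ be the reverse influence. If $E(|\delta_s|\mid\xi_{<s})\le\theta$ and $E(|\delta'_s|\mid\xi'_{<s})\le\theta$, then

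$$|\mathrm{Cov}(f(\xi),g(\xi'))|\le\theta\sqrt{\mathrm{Var}f\ \mathrm{Var}\,g}.$$

*Proof.* Write $f-Ef=\sum_sf_s(\xi_{<s})[\xi_s-E(\xi_s|\xi_{<s})]$, and expand $g$ in the same way. All these terms are martingale differences for the sequence of pairs, so terms with different $s$ are orthogonal.

The conditional covariance of $\xi_s$ and $\xi'_s$ is $\delta_sv_s=\delta'_sv'_s$, where $v_s,v_s'$ are their conditional variances. The contribution of $s$ is therefore at most

$$\big(Ef_s^2v_s|\delta_s|\big)^{1/2}\big(Eg_s^2v'_s|\delta'_s|\big)^{1/2}\le\theta\,(Ef_s^2v_s)^{1/2}(Eg_s^2v_s')^{1/2}.$$

Sum over $s$ and apply the Schwarz inequality. ∎

We use the lemma in two cases. In both, the first hypothesis follows from the construction of $\mu$ and its mirror image.

(A) *Two adjacent parallel rectangles or rows, with $\theta=c$.* Order the sites lexicographically. We have $\delta_s\ge0$. If $\xi_s$ is not determined by $\xi_{<s}$, the mean of $\delta_s$ is the influence of $\xi_s$ on $\xi'_s$ given only $\xi_{<s}$. By locality this equals $c$.

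(B) *Two adjacent rows, conditioned on the two rows beneath them, with $\theta=1-c(1-1/\sqrt2)<1$.* The face kernel gives $\xi'_{s-1}=\xi_{s-1}$ conditional probability at least $c$. On that event $\delta_s\le1/\sqrt2$.

*Products of nearly stochastic kernels.* For a positive measure $\rho$, write $|\rho|$ for its mass and $V_\rho(g)=\min_a\sum\rho\,(g-a)^2$.

**Lemma 3.** Let $\rho_0,\dots,\rho_n$ be measures on finite sets, with masses in $[\frac12,5]$ and atoms at least $e^{-N}$. Let $J_y(\eta,\eta')\ge0$ have marginals $(1+O(\epsilon))\rho_{y-1}(\eta)$ and $(1+O(\epsilon))\rho_y(\eta')$. Assume that

$$\sum_{\eta,\eta'}J_y(\eta,\eta')\,[f(\eta)-g(\eta')]^2\ge\gamma\,V_{\rho_y}(g)\qquad\text{for all }f,g. \tag{6}$$

Suppose that $n\epsilon$ and $\epsilon/\gamma$ are small, and that $\gamma n\ge6N+4\ln(1/\epsilon)$. Then the kernels $M_y=J_y/\rho_{y-1}$ satisfy

$$(M_1\cdots M_n)(\eta,\eta')=(1+O(n\epsilon))\,\rho_n(\eta')/|\rho_n|.$$

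*Proof.* Normalize the rows of $M_y$ to obtain a stochastic kernel $\hat M_y$. This changes the product by a factor $1+O(n\epsilon)$. Taking $f=\hat M_yg$ in (6) gives

$$V_{\rho_{y-1}}(\hat M_yg)\le(1-\gamma+O(\epsilon))V_{\rho_y}(g)\le(1-\gamma/2)V_{\rho_y}(g).$$

So $(\hat M_1\cdots\hat M_n)(\cdot,\eta')$ is uniformly within $Ce^{N/2-\gamma n/4}\le C\epsilon e^{-N}$ of its $\rho_0$-mean. By the hypothesis on the marginals, that mean is $(1+O(n\epsilon))\rho_n(\eta')/|\rho_n|$. ∎

**Lemma 4.** Let $J(\eta,\eta')$ be a weight on pairs of rows, with $\sum_{\eta'}J\le C\rho(\eta)$. Prescribe the values of both rows on some columns, called the *seam*, and let $I$ be the remaining columns. Let $\mu'$ be a law of type (A) or (B) on $I$. Assume:

- (i) for rows with the prescribed values, $J\ge\kappa\,\mu'(\eta_I,\eta'_I)$ and $\rho(\eta)\le C\mu'(\eta_I)$;
- (ii) for every $\eta'$, the rows $\eta$ with the prescribed values have total $J$-weight at least $\kappa\rho'(\eta')$.

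Then (6) holds for $J$ and $\rho'$, with $\gamma$ independent of the length of the rows.

*Proof.* Let $D$ be the left side of (6). Restrict $f,g$ to rows with the prescribed values, and put $a=\mu'(g)$. Lemma 2 gives $\mu'((f-g)^2)\ge(1-\theta)\,\mu'((f-a)^2)$. By (i), the sum of $\rho\,(f-a)^2$ over these rows is at most $CD$. Now use (ii) and $(g-a)^2\le2(g-f)^2+2(f-a)^2$ to obtain $\sum\rho'(g-a)^2\le CD$. ∎

## § 3. Results.

The pressure $p$ is the limit of $\ln Z$ per site. Free, plus and periodic boundary conditions give the same limit, because a constant layer may be placed next to any legal layer.

An *equilibrium state* is a translation-invariant measure that maximizes the entropy per site plus the mean of $H$ per site. We use the standard variational principle [13]: the maximum is attained, it equals $p$, and the maximizers are the tangents to $p$.

*The solvable point.* Define the cube weight

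$$W_*=P(\text{cube})\prod P(\text{edges})^{1/4}\prod P(\text{faces})^{-1/2}\prod P(\text{sites})^{-1/8}.$$

Its values are listed in Table 1. Let $n_S$ and $n_C$ be the numbers of plaquettes and bent faces in the cube. The equations

$$W_*/W_*(\text{empty})=\exp(-\beta_Sn_S/4-\beta_Cn_C/2-\beta_t),$$

with no term $\beta_t$ for the uncurved types, fix a point of (1) with $\beta_L=\infty$:

$$\beta_S^*=\ln\frac{5-\sqrt2}{6-2\sqrt2}\approx0.1228,\qquad \beta_C^*=\ln\frac{3-\sqrt2}{\sqrt2}\approx0.1145. \tag{7}$$

The values $\beta_t^*$ are in Table 1.

**Theorem 1.** At this point $\mu$ is an equilibrium state, and

$$p=\ln\frac4{5-\sqrt2},\qquad \langle\sigma_0\sigma_x\rangle=c^{|x_1|+|x_2|+|x_3|}.$$

The largest correlation coefficient between functions of $\{x_3\le0\}$ and of $\{x_3\ge d\}$ is exactly $c^d$. Thus the mass gap is $\ln(1+\sqrt2)$.

*Proof.* By (4), $\mu_\Lambda=e^{O(|\partial\Lambda|)}\prod W_*$. So the weights $W_*$ have pressure zero, and $\mu$ attains it. Dividing by $W_*(\text{empty})=(4-c)/4$ gives $p$.

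By locality, the mean of $\sigma_x$ given the lower layers is $c\,\sigma_{x-e_3}$. Applying this in the three directions in turn gives the two-point function.

The layers form a Markov chain, so case (A) bounds the correlation coefficient by $c^d$. Two aligned spins attain the bound. ∎

The geometry can be read from (2). The area per site is $3-3/\sqrt2$. A sheet with $j$ plaquettes at a vertex contributes $1-j/4$ to the Euler characteristic. Summing over Table 1 gives the negative value $-\sqrt2c^4$ per site, as expected of a sponge.

*The solvable point on a torus.* Let $\Phi(L_1,L_2,L_3)$ be the logarithm of the partition function on a torus with even sides. Mirror symmetry makes each transfer matrix real and symmetric, so $e^\Phi=\sum_i\lambda_i^{L_1}$. Hence

$$\Delta_1(L_1,L_2,L_3):=2\Phi(L_1,L_2,L_3)-\Phi(2L_1,L_2,L_3)\ge0.$$

Define $\Delta_2,\Delta_3$ similarly, and put $x_L=\Delta_1(L,2L,2L)$.

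**Proposition.** For the weights $W_*$, $x_L\to0$ along a sequence of powers of two.

*Proof.* Let $w$ be a large power of two, and set

$$b=w^5,\qquad n=b^2,\qquad L=2^{w^4}.$$

We estimate the partition function of the $b\times n\times L$ torus.

*Step 1: the rim of a rectangle.* Fix the boundary spins of $[0,w]\times[0,w^2]$. Let $\eta_y$ be its rows, including their ends. Let $e_y,e_y'$ be the two boundary edges joining rows $y-1$ and $y$. Put

$$\rho_y=4\mu(\eta_y),\qquad J_y=\frac{\mu(\eta_{y-1},\eta_y)}{P(e_y)P(e'_y)}.$$

Then $|\rho_y|=1+O(c^w)$. By (5), the marginals of $J_y$ are as in Lemma 3, with $\epsilon=c^w$.

Take columns $1$ and $w-1$ as the seam. On each of them, let both rows repeat the adjacent end spin of $\eta_{y-1}$. The faces touching the seam are then legal, which gives (i) of Lemma 4 with case (A). Condition (ii) follows from (5), applied between the two seam columns. Lemma 3, with $N=O(w)$ and $w^2$ steps, now gives

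$$\mu(\text{rim})=(1+O(w^2c^w))\,16\prod_{\text{four sides}}\mu(\text{side}). \tag{8}$$

*Step 2: a variance bound for one layer.* On $\mathbb Z_b\times\mathbb Z_n$, let $\pi$ be the product of all the face kernels. Thus $\pi=\prod P(\text{faces})\prod P(\text{sites})/\prod P(\text{edges})$. Tile this torus by $w\times w^2$ rectangles, in the manner of Olivieri and Picco [14]. Regrouping the factors and using (8), we obtain

$$\pi=\frac{\prod_{\text{tiles}}\mu(\text{tile})\prod_{\text{nodes}}\frac12}{\prod_{\text{sides}}\mu(\text{side})}=(1+o(1))\prod_{\text{nodes}}\tfrac12\prod_{\text{sides}}\mu(\text{side}\,|\,\text{ends})\prod_{\text{tiles}}\mu(\text{tile}\,|\,\text{rim}),$$

uniformly in the configuration.

The last product is a probability measure. It can be sampled from independent variables attached to the nodes, sides and tiles. Resampling one variable changes the spins only in some $2w\times2w^2$ rectangle $R$. The Efron–Stein inequality bounds the variance by half the sum of the mean square changes under these resamplings. Therefore

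$$V_\pi(g)\le Cbn\,\max_R\ \min_\varphi\sum\pi\,(g-\varphi)^2, \tag{9}$$

where $\varphi$ does not depend on the spins in $R$.

*Step 3: adding a layer.* Fix a legal layer $\tau$. Let $T(\tau,\sigma)$ be the product of the cube kernels that generate a layer $\sigma$ above it. It is zero if some cube is illegal. We claim that, uniformly in $\tau$,

$$\sum_\sigma T(\tau,\sigma)=1+O(ne^{-\kappa b}),\qquad \sum_{\sigma=+\text{ on }Q}T(\tau,\sigma)\ge e^{-C|Q|}, \tag{10}$$

for every rectangle $Q$ with sides at most $3w$ and $3w^2$.

The rows of $\sigma$ are rings of length $b$. Let $\rho_y(\eta)$ be the cyclic product of the face kernels that generate $\eta$ above the row $\tau_y$, and keep only rows with $\rho_y>0$. Let $M_y(\eta,\eta')$ be the cyclic product of the cube kernels that generate row $y$ from row $y-1$. Let $M_y^*$ be its mirror image. Then $\sum_\sigma T=\mathrm{Tr}\,M_1\cdots M_n$, and (3) gives

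$$J_y(\eta,\eta'):=\rho_{y-1}(\eta)M_y(\eta,\eta')=\rho_y(\eta')M_y^*(\eta',\eta).$$

By (5), $|\rho_y|=1+c^b$. The row sums $h_y=M_{y+1}1$ and $h_y^*=M_y^*1$ have the form $1+\prod\delta$, so they lie in $[1,2]$.

These sums need not be close to $1$, and we correct for them. By Lemma 1(b), $h_y(\eta')-1\le2^{-j/2}$, where $j$ counts the pairs of equal neighbours in $\eta'$.

Under $M_y$, the row $\eta'$ is compelled to change sign only where a cross-section forces its value. The value $v$ is forced at $x$ only if $\eta_x=v=-\tau_{x,y-1}$. Opposite forced values at consecutive positions would make a checkerboard of $\eta$ and $\tau_{y-1}$. So any two consecutive steps produce an equal pair with conditional probability at least $\kappa$. It follows that $M_y(h_y-1)\le Ce^{-\kappa b}$, that is,

$$M_yh_y=(1+O(e^{-\kappa b}))\,h_{y-1}.$$

The mirror statement holds for $h^*$. Consequently $\tilde J_y=h^*_{y-1}(\eta)J_y(\eta,\eta')h_y(\eta')$ has the marginals required in Lemma 3, with $\tilde\rho_y=\rho_yh_yh_y^*$ and $\epsilon=e^{-\kappa b}$.

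To prove (6), take as seam one column $x$, on which both rows copy $\tau$. There are two cases.

- If $\tau_{x,y-1}=\tau_{x,y}$ for some $x$, choose that column. Its cross-section is constant, so it may be placed next to any legal cross-section.
- Otherwise choose any $x$. The vertical faces joining it to a neighbouring cross-section contain two adjacent equal spins. The top joining face is a checkerboard only if that neighbouring cross-section is itself one.

This gives (i) of Lemma 4 with case (B).

For (ii), apply (5) once around the ring. Under $M_y^*$, the weight of $\eta_x=v$ is at least $k_x(v)$, because $\delta\ge0$. For $v=\tau_{x,y-1}$ this is at least $\kappa$. So (6) holds for $J_y$, and therefore for $\tilde J_y\ge J_y$, with a constant $\gamma$.

Lemma 3, with $N=O(b)$, shows that for $n/2\le l\le n$,

$$(M_{y+1}\cdots M_{y+l})(\eta,\eta')=(1+O(ne^{-\kappa b}))\,\frac{h_y(\eta)}{h_{y+l}(\eta')}\,\frac{\tilde\rho_{y+l}(\eta')}{|\tilde\rho_{y+l}|}.$$

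Taking the trace with $l=n$ proves the first claim in (10).

The same formula bounds the product of kernels leading from the last row of $Q$, around the torus, to its first row. That product is at least $\kappa\rho_y(\eta')$, where $y$ is the first row.

Let $I$ be the set of columns of $Q$. A row equal to $+$ on $I$ has $\rho_y$-weight at least $e^{-C|I|}$. If the preceding row is $+$ on $I$, the same bound holds for its $M_y$-weight. In both cases the cells within $I$ are legal, and by (5) the rest of the ring contributes at least $k_x(+)\ge\kappa$. Multiplying over the rows of $Q$ proves the second claim.

*Step 4: stacking the layers.* By (3), $J(\tau,\sigma)=\pi(\tau)T(\tau,\sigma)$ is symmetric. By (10), its marginals are $(1+O(\epsilon))\pi$ with $\epsilon=ne^{-\kappa b}$.

Let $R$ be as in (9), and let $Q$ be $R$ enlarged by one site on each side. If $\tau=+$ on $Q$, a legal change of $\sigma$ within $R$ keeps every cube legal. Such a change alters $J$ and $\pi(\sigma)$ by a factor at most $e^{C|Q|}$.

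For each configuration $\zeta$ outside $R$ that has a legal completion, choose one, $\sigma_\zeta$. Put $j_\zeta(\tau)=J(\tau,\sigma_\zeta)\mathbf 1[\tau=+\text{ on }Q]$. By (10) and the symmetry of $J$, every legal completion $\sigma$ satisfies

$$J(\tau,\sigma)\ge e^{-C|Q|}j_\zeta(\tau),\qquad \sum_\tau j_\zeta(\tau)\ge e^{-C|Q|}\pi(\sigma).$$

Let $\varphi(\zeta)$ be the $j_\zeta$-average of $f$. Jensen's inequality gives

$$\sum J\,[f(\tau)-g(\sigma)]^2\ge e^{-Cw^3}\sum\pi\,(g-\varphi)^2.$$

Together with (9), this proves (6) with $\gamma=e^{-Cw^3}$.

Since $w^3\ll\ln L\ll b$, Lemma 3 applies with $L$ steps and $N=O(bn)$. On a torus $\prod W_*=\prod K$, so

$$\Phi(b,n,L)=\ln\mathrm{Tr}\,T^L=O(L\epsilon).$$

Because $\Delta_i\ge0$, doubling a side never increases $\Phi$ per site. Its limit under repeated doubling is the pressure, which is zero. Hence $\Phi\ge0$, and

$$x_L\le2\Phi(L,2L,2L)\le\frac{8L^2}{bn}\,\Phi(b,n,L)=O(L^3\epsilon)\to0.\qquad ∎$$

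*The random isotropic phase.*

**Theorem 2.** There is $r_0>0$ with the following property. Suppose that $\beta_S,\beta_C,\beta_1,\dots,\beta_5$ are within $r_0$ of their starred values, and that $1/r_0\le\beta_L\le\infty$. Then:

(a) There is a unique equilibrium state $\nu$. In particular, it has all the lattice symmetries and zero magnetization.

(b) If local functions $f,g$ are separated by a distance $d$ along an axis, then $|\nu(fg)-\nu(f)\nu(g)|\le\|f\|_\infty\|g\|_\infty e^{-\kappa d}$.

(c) Let $\beta_L=\infty$. With probability $1-O(1/\ell)$, two given opposite sides of a box of $\ell^3$ sites are joined by a path of $+$ spins, by a path of $-$ spins, and by a connected piece of surface.

*Proof.* By the Proposition, fix a power of two $L_0$ with $x_{L_0}<1/100$ at the solvable point. This quantity involves only two finite partition functions. The inequality therefore persists for nearby cube weights, and this fixes $r_0$.

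We next run the purity bootstrap [11], giving the details for the present setting. Put $\alpha_i=\lambda_i^{L_1}/e^\Phi$, with $\alpha_0$ the largest. Then $e^{-\Delta_1}=\sum\alpha_i^2\le\alpha_0$. Doubling $L_1$ replaces $e^{-\Delta_1}$ by

$$\frac{\sum\alpha_i^4}{(\sum\alpha_i^2)^2}\ge\left[1+(\alpha_0^{-1}-1)^2\right]^{-2}.$$

So doubling side $i$ replaces $\Delta_i\le1/4$ by at most $3\Delta_i^2$. The definitions also give

$$\Delta_1(L_1,2L_2,L_3)\le2\Delta_1(L_1,L_2,L_3)+\Delta_2(2L_1,L_2,L_3).$$

Suppose that $x_L\le1/100$. These two rules and cubic symmetry yield

$$z:=\Delta_1(L,2L,4L)\le2x_L+3x_L^2,\qquad \Delta_1(L,4L,4L)\le2z+3z^2\le4.2\,x_L.$$

Hence $x_{2L}\le53x_L^2$, and $x_L\le e^{-\kappa L}/53$ for all $L=2^kL_0$.

It follows that the transfer matrix with cross-section $2L\times2L$ satisfies

$$\sum_{i\ge1}(\lambda_i/\lambda_0)^L\le e^{-\kappa L}. \tag{11}$$

The three doublings from $(2L)^3$ to $(4L)^3$ have deficits at most $3x_L^2$, $3z^2$ and $x_{2L}$. Summing over scales gives

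$$|p_L-p|\le Ce^{-\kappa L},\qquad p_L=\Phi(2L,2L,2L)/(2L)^3. \tag{12}$$

Let $\nu$ be a limit point of the measures on these cubic tori. It has all the symmetries of $H$. By (11), local expectations on the torus differ by $O(e^{-\kappa L})$ from those in the stationary Markov chain defined by the leading eigenvector. That chain contracts centred functions by $e^{-\kappa}$ per step. This proves (b) for $\nu$.

For (a), let $\ell\ge2$ be a power of two. Let $G$ be any function of the spins in $\{0,\dots,\ell\}^3$ that is invariant under the 48 symmetries of this box. Add to $H$ the translates of $sG$ by $\ell\mathbb Z^3$.

The transfer matrices across $\ell$ layers remain symmetric. Start the bootstrap from a large scale divisible by $2\ell$. Then (12) holds uniformly for small $|s|$. Since $0\le p_L''(s)\le CL^3$, we have

$$p(s)+p(-s)-2p(0)\le CL^3s^2+Ce^{-\kappa L}.$$

The choice $s=L^{-4}$ shows that the convex function $p(s)$ is differentiable at $0$.

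By convexity, $\nu(G)=\ell^3p'(0)$. By the variational principle, every equilibrium state $\nu'$ gives $G$ this same value. So the average of $\nu'$ over the 48 point symmetries equals $\nu$. By (b), $\nu$ is ergodic, and hence extremal among translation-invariant measures. Therefore $\nu'=\nu$.

For (c), consider an $\ell\times\ell$ square in a coordinate plane. Without checkerboards, diagonal adjacency creates no new connections. So exactly one of two events occurs: a horizontal $+$ crossing, or a vertical $-$ crossing. By symmetry each has probability $\frac12$.

Apply (b) and Chebyshev's inequality to the $\ell$ parallel squares of the box. With probability $1-O(1/\ell)$, both colours cross in the given direction. Take the cluster containing the $+$ path, and the component of its complement containing the $-$ path. Their common boundary is connected, because the box is simply connected, and it meets every cross-section. ∎

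*The transition.*

**Theorem 3.** Let $\beta_L=\infty$, and let $\beta_C,\beta_1,\dots,\beta_5$ be sufficiently close to their starred values. For $\beta_S\ge1.8$ there are two equilibrium states with magnetizations $\pm m$, where $m\ge0.6$. Consequently the threshold $\beta_S^c$ above which the symmetry is always broken satisfies

$$\beta_S^*+r_0\le\beta_S^c\le1.8.$$

*Proof.* We use the Peierls argument with plus boundary conditions. Split the surface into components connected through dual bonds. Reversing the spins inside one component removes it and leaves a legal configuration.

At the starred point, every non-empty cube weighs less than the empty one. The presence of a component can increase a cube weight only at an antipodal vertex shared with another component. The factor there is $W_*(\text{antipodal})/W_*(\text{corner})=\sqrt2c^{1/4}$. A component of area $A$ has at most $4A/3$ such vertices. Its probability is therefore at most

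$$\left[(\sqrt2c^{1/4})^{4/3}e^{-(\beta_S-\beta_S^*)}\right]^A.$$

This is below $(0.67/3)^A$ for $\beta_S\ge1.8$. The same bound holds for nearby values of the other couplings.

A component of area $A$ surrounding the origin crosses the positive $x_1$-axis at one of at most $A/4$ positions. Each further plaquette can be attached in at most three ways. Thus

$$\mathrm{Prob}(\sigma_0=-)\le\sum_{A\ge6}\frac A{12}\,0.67^A<0.2.$$

In a magnetic field $h$, Jensen's inequality and spin reversal give $p(h)\ge p(0)+0.6|h|$. The two one-sided tangents at $h=0$ give the required states. The lower bound on $\beta_S^c$ is Theorem 2(a). ∎

## § 4. Discussion and conclusions.

The approximate renormalization of [1] predicts that self-avoiding surfaces on the cubic lattice have a random isotropic phase, and that they pass to a broken phase as the cost of area grows, at each curvature studied. We have proved both statements for an open set of cubic-symmetric surface energies, including an interval of curvature couplings. At one point of this set the free energy, the two-point function and the mass gap are exact. Theorem 2 also shows that this paramagnetic phase persists from large finite $\beta_L$ up to strict self-avoidance.

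The results have the following limits.

- The vertex energies $\beta_t^*$ are not zero, and we give no explicit value of $r_0$. The theorems therefore do not decide the case $\beta_t=0$, or correct the critical values tabulated for it in [1].
- We do not determine the order or the exponents of the transition.
- Theorem 2(c) gives surfaces crossing large boxes, but does not prove that an infinite surface exists.
- The open surfaces of [1] are not treated.

The condition $x_{L_0}<1/100$ implies the conclusions of Theorem 2 at any point of (1) where it holds. Verifying it at a self-avoiding point with $\beta_t=0$ would extend the proof to that case.

**Table 1.** The legal cubes, up to lattice symmetries and spin reversal. The last column evaluates the equations preceding (7) to three decimals.

| Type | Negative spins | Number | $n_S$ | $n_C$ | $q$ | $W_*$ | $\beta_t^*$ |
|---|---|---|---|---|---|---|---|
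| empty | none | 2 | 0 | 0 | $4-c$ | $(4-c)/4$ | – |
| face | the four of a face | 6 | 4 | 0 | $4c-1$ | $(3-\sqrt2)/2$ | – |
| edge | two neighbours | 24 | 4 | 2 | $c$ | $1/\sqrt2$ | – |
| 1, corner | one | 16 | 3 | 3 | $c$ | $c^{1/4}/\sqrt2$ | $0.194$ |
| 2, L | three of a face | 48 | 5 | 3 | $c^2$ | $c^{3/4}$ | $0.227$ |
| 3, star | one and its three neighbours | 8 | 6 | 6 | $c^3/2$ | $c^{3/2}$ | $0.685$ |
| 4, chain | a path with one step along each axis | 24 | 6 | 4 | $c^2/\sqrt2$ | $c^{1/2}$ | $-0.082$ |
| 5, antipodal | two opposite vertices | 8 | 6 | 6 | $c^2/2$ | $c^{1/2}$ | $-0.196$ |

**Table 2.** Verification of Lemma 1, with $O=+$. A dash denotes an illegal cube. The face factors $K(B=+),K(B=-)$ in $\bar q$ are $(2c,c^2)$, $(c,\sqrt2c)$ or $(0,1)$, according as none, one or both of the adjacent $A$'s are negative.

| Row | $A_1A_2A_3$ | $B_1B_2B_3$ | $X=+$ | $X=-$ | $\bar q$ | $K(X=-)$ |
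|---|---|---|---|---|---|---|
| 1 | $+++$ | $+++$ | empty | corner | $4$ | $c/4$ |
| 2 | $+++$ | $++-$ | corner | edge | $2c$ | $1/2$ |
| 3 | $+++$ | $+--$ | – | L | $c^2$ | $1$ |
| 4 | $+++$ | $---$ | – | star | $c^3/2$ | $1$ |
| 5 | $-++$ | $+++$ | corner | – | $c$ | $0$ |
| 6 | $-++$ | $++-$ | edge | L | $\sqrt2c$ | $c/\sqrt2$ |
| 7 | $-++$ | $+--$ | L | face | $2c$ | $1-c/2$ |
| 8 | $-++$ | $-++$ | antipodal | – | $c^2/2$ | $0$ |
| 9 | $-++$ | $-+-$ | – | chain | $c^2/\sqrt2$ | $1$ |
| 10 | $-++$ | $---$ | – | L | $c^2$ | $1$ |
| 11 | $--+$ | $++-$ | L | star | $c/2$ | $c^2$ |
| 12 | $--+$ | $+--$ | chain | L | $c/\sqrt2$ | $\sqrt2c$ |
| 13 | $--+$ | $---$ | – | edge | $c$ | $1$ |
| 14 | $---$ | $---$ | antipodal | corner | $1/2$ | $2c$ |
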